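\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of almost-sure scattering for the 3D cubic NLS]{A short proof of almost-sure scattering for the 3D cubic Schr\"odinger equation with randomized radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

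\begin{abstract}
Camps, and independently Shen, Soffer and Wu, proved that the Wiener randomization of a radial function in $H^s(\R^3)$ almost surely generates a global scattering solution of the defocusing cubic Schr\"odinger equation, for $s>3/7$ and $s>17/40$ respectively. We give a short proof which uses neither the I-method, nor $U^p$--$V^p$ spaces, nor bilinear estimates, nor a stability theory. A single weighted estimate controls the energy increment and also gives the nonlinear smoothing. The proof applies for $5/12<s\leq1$, and the Duhamel term scatters in $H^\sigma$ for every $\sigma<s+1$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq:nls}\tag{NLS}
i\partial_tu+\Delta u=\cN(u):=|u|^2u,\qquad u(0)=\phi,\qquad (t,x)\in\R\times\R^3,
\end{equation}
understood through Duhamel's formula. Smooth solutions conserve the mass $\norm{u}_{L^2}^2$ and the energy
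\[
E(u)=\frac12\int_{\R^3}|\nabla u|^2\,dx+\frac14\int_{\R^3}|u|^4\,dx .
\]
The scaling-critical space is $\dot H^{1/2}$. We are mainly interested in random data below this regularity.

\subsection{Known results}

\subsubsection*{Deterministic theory}
Scattering in $H^1$ is due to Ginibre and Velo~\cite{GV}. Colliander, Keel, Staffilani, Takaoka and Tao~\cite{CKSTT} introduced the interaction Morawetz estimate and reached $H^s$ for $s>4/5$. The range $s>1/2$ was obtained by Dodson~\cite{Dodson} for radial data, and by Su and Zhao for general data in the recent preprint~\cite{SZ}. None of these scattering theorems is used here. For $s<1/2$ the problem is ill-posed~\cite{CCT}.

\subsubsection*{Probabilistic Cauchy theory}
Since the works of Bourgain~\cite{Bourgain96} and of Burq and Tzvetkov~\cite{BT}, it is known that randomizing the data can restore a flow in supercritical regimes. On $\R^3$ the usual procedure is the following~\cite{LM,BOP}.

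\begin{definition}[Wiener randomization]
Let $\psi\in C_c^\infty(\R^3)$ satisfy $\sum_{k\in\Z^3}\psi(\cdot-k)=1$, and set $Q_k=\psi(D-k)$. Let $(g_k)_{k\in\Z^3}$ be independent centered Gaussian variables, real or complex, with bounded variances. The randomization of $f_0\in L^2(\R^3)$ is
\[
f_0^\omega=\sum_{k\in\Z^3}g_k(\omega)Q_kf_0 .
\]
\end{definition}

For $f_0\in H^s$ with $s>1/4$, B\'enyi, Oh and Pocovnicu~\cite{BOP} proved almost-sure local well-posedness, and scattering with high probability for small data.

\subsubsection*{Globalization for large data}
Almost-sure scattering for large radial $f_0$ was first proved for energy-critical equations in $\R^4$, by Dodson, L\"uhrmann and Mendelson~\cite{DLM20,DLM19} and by Killip, Murphy and Visan~\cite{KMV}. For~\eqref{eq:nls} there are two independent results.
\begin{itemize}
\item Camps~\cite{Camps} proved that $u-e^{it\Delta}f_0^\omega$ is global and scatters in $H^\sigma$ when $3/7<s\leq1$ and $6/7<\sigma<2s$. His proof combines trilinear estimates in $U^2$--$V^2$ spaces, a stability theory around the deterministic flow below the energy space, and the I-method.
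\item Shen, Soffer and Wu~\cite{SSW} proved scattering in $H^1$ when $17/40<s\leq 1/2$. They combine a high-low decomposition of the data with $U^2$--$V^2$ spaces, bilinear Strichartz estimates, and global spacetime bounds at several regularities.
\end{itemize}
With a finer randomization, which is a different problem, the symmetry assumption can be removed~\cite{SSW2,Luo}.

\subsection{Main result and outline of the proof}

\begin{theorem}\label{thm:main}
Let $5/12<s\leq1$ and let $f_0\in H^s(\R^3)$ be radial. For almost every $\omega$, the problem~\eqref{eq:nls} with $\phi=f_0^\omega$ has a unique solution $u$ in $C(\R;L^2)\cap L^8_{\rm loc}(\R;L^4)$. For every $\sigma<s+1$ it satisfies
\[
u-e^{it\Delta}f_0^\omega\in C(\R;H^\sigma(\R^3)),
\]
and there exist $u_\pm\in H^\sigma(\R^3)$ such that
\[
\lim_{t\to\pm\infty}\norm{u(t)-e^{it\Delta}(f_0^\omega+u_\pm)}_{H^\sigma}=0 .
\]
\end{theorem}

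Since $5/12<17/40<3/7$ and $2s\leq s+1$, this contains the two scattering theorems just quoted. The uniqueness class contains $e^{it\Delta}f_0^\omega+C(\R;H^{3/4})$, so the solution is the one constructed there. We do not claim that $5/12$ is optimal.

\subsubsection*{Outline of the proof}
Write $u=f+v$, where $f$ is the free evolution of the frequencies of $f_0^\omega$ above a large number $N$. We prove $E(v)\leq A^2$, with $A=N^{7/12}$, by a continuity argument. This scheme, with an interaction Morawetz estimate for $v$, is that of~\cite{SSW}, which builds on~\cite{Bourgain98,CO}. Its difficult term is
\begin{equation}\label{eq:hard}
\iint \nabla\bar v\cdot\nabla f\,|u|^2\,dx\,dt .
\end{equation}
Indeed, $f$ has almost $s+\frac12$ derivatives in $L^2_tL^\infty_x$, so that $\frac12-s$ derivatives are missing when $s<\frac12$.

The bound on $f$ remains true with a weight $\jb{x}^a$, $a<\frac12$. Weighted bounds of this type come from~\cite{KMV,DLM19}. We spend the weight on a \emph{fractional} local smoothing estimate for $\nabla v$, which gains $\gamma$ derivatives in $L^{1/\gamma}_tL^2_x$ for any $\gamma<\frac12$. The time exponent exceeds $2$, so the Christ--Kiselev lemma makes this estimate compatible with Strichartz estimates. Everything then reduces to one bound on $|u|^2\nabla f$ and $u^2\nabla\bar f$, Lemma~\ref{lem:key}, which we use twice.
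\begin{itemize}
\item With $\gamma$ small, it bounds~\eqref{eq:hard} by $A^{3/2+6\gamma}$. This is $o(A^2)$ if $\gamma<\frac1{12}$, while $\gamma>\frac12-s$ is needed. Hence the condition $s>\frac5{12}$.
\item With $\gamma$ close to $\frac12$, it gives the regularity $\sigma<s+1$.
\end{itemize}
Local smoothing and its dual were already applied to the forced equation in~\cite{DLM19}, through lateral spaces, and to the regularity of deterministic Duhamel terms in~\cite{BPSS}.

All a priori estimates are proved for smooth solutions, and we pass to the limit in $L^2$. No Cauchy theory for the forced equation is therefore needed. Apart from textbook inequalities, we use only the linear estimates stated in Section~\ref{sec:linear} and the global existence of smooth solutions.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the linear and probabilistic estimates, and Section~\ref{sec:apriori} the energy bound. Section~\ref{sec:final} gives the smoothing estimate and concludes.

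\subsection*{Notations}
We write $\norm{\cdot}_r$ for the norm of $L^r(\R^3)$, and $L^qL^r$ for $L^q_t(J;L^r_x(\R^3))$, where the interval $J$ is clear from the context. Fix a real radial $\chi\in C_c^\infty(\R^3)$ equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. For $M\in2^\Z$, set $P_{\leq M}=\chi(D/M)$ if $M\geq1$, and $P_{\leq M}=0$ if $M<1$. Then set
\[
P_{>M}=1-P_{\leq M},\qquad P_M=P_{\leq M}-P_{\leq M/2},\qquad \widetilde P_M=P_{M/2}+P_M+P_{2M}.
\]
Sums and suprema over frequencies run over $\{1,2,4,\dots\}$.

We use two elementary facts. First, let $T$ be one of $P_M$, $P_{\leq M}$, $M^{-1}\nabla P_{\leq M}$, with $M\geq1$, and let $a\geq0$. Young's inequality and $\jb{x}^a\lesssim\jb{y}^a\jb{x-y}^a$ give the weighted Bernstein inequality
\begin{equation}\label{eq:bernstein}
\norm{\jb{x}^aTh}_{r_2}\lesssim M^{3/r_1-3/r_2}\norm{\jb{x}^ah}_{r_1},\qquad 1\leq r_1\leq r_2\leq\infty .
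\end{equation}
Second, $P_{>L}(P_{\leq L/4}g\cdot P_{\leq L/4}h)=0$ for all $L\in2^\Z$. Hence, if $\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$,
\begin{equation}\label{eq:product}
\norm{P_{>L}(gh)}_r\lesssim\norm{P_{>L/4}g}_{r_1}\norm{h}_{r_2}+\norm{g}_{r_3}\norm{P_{>L/4}h}_{r_4}.
\end{equation}

\section{Preliminaries and probabilistic estimates}\label{sec:prelim}

\subsection{The linear Schr\"odinger evolution}\label{sec:linear}

We recall three classical results.

\emph{Strichartz estimates} \cite[Theorem 2.3]{Tao}. If $2<q\leq\infty$ and $\frac2q+\frac3r=\frac32$, then $\norm{e^{it\Delta}h}_{L^qL^r}\lesssim\norm{h}_2$. Set
\[
\norm{w}_S=\norm{w}_{L^\infty L^2}+\norm{w}_{L^{8/3}L^4},\qquad \norm{F}_{S'}=\norm{F}_{L^{8/5}L^{4/3}} .
\]
If $(i\partial_t+\Delta)w=F$ on an interval containing $t_0$, then $\norm{w}_S\lesssim\norm{w(t_0)}_2+\norm{F}_{S'}$. These norms are convenient because H\"older's inequality gives
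\begin{equation}\label{eq:holder}
\norm{u_1u_2w}_{S'}\leq\norm{u_1}_{L^8L^4}\norm{u_2}_{L^8L^4}\norm{w}_{S}.
\end{equation}

\emph{Local smoothing} \cite{CS,KPV}. For all $R>0$,
\begin{equation}\label{eq:kato}
\int_\R\int_{|x|<R}|e^{it\Delta}h|^2\,dx\,dt\lesssim R\,\norm{|\nabla|^{-1/2}h}_2^2 .
\end{equation}

\emph{The Christ--Kiselev lemma} \cite{CK}, \cite[Lemma 2.4]{Tao}. Let $\mathcal K(t,t')$ be a continuous family of bounded operators between Banach spaces $X_1$ and $X_2$, and let $1\leq p_1<p_2<\infty$. If $H\mapsto\int\mathcal K(t,t')H(t')\,dt'$ is bounded from $L^{p_1}_tX_1$ to $L^{p_2}_tX_2$, then so is $H\mapsto\int_{t'<t}\mathcal K(t,t')H(t')\,dt'$, with a norm larger by at most a factor $C(p_1,p_2)$.

\begin{lemma}[Fractional local smoothing]\label{lem:ls}
Let $2\leq q<\infty$, $a>1/q$ and $M\geq2$. Then
\begin{equation}\label{eq:ls}
\norm{\jb{x}^{-a}e^{it\Delta}P_Mh}_{L^qL^2}\lesssim M^{-1/q}\norm{P_Mh}_2 .
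\end{equation}
The same holds for $M=1$ if $q>2$ and $a>2/q$.
\end{lemma}

\begin{proof}
For $q=2$, sum~\eqref{eq:kato} over dyadic $R\geq1$. The general case follows from this one, from the conservation of the $L^2$ norm, and from $\norm{\jb{x}^{-a}g}_2\leq\norm{\jb{x}^{-aq/2}g}_2^{2/q}\norm{g}_2^{1-2/q}$. For $M=1$, use the Strichartz estimate with $\frac1r=\frac12-\frac2{3q}$, H\"older's inequality, and $\jb{x}^{-a}\in L^{3q/2}$.
\end{proof}

Given $0<\gamma<\frac12$ and $a>\gamma$, we set $q=1/\gamma$ and
\[
\norm{w}_Y=\sup_MM^\gamma\norm{\jb{x}^{-a}P_Mw}_{L^qL^2},\qquad
\norm{B}_{Y'}=\sum_MM^{-\gamma}\norm{\jb{x}^{a}P_MB}_{L^{q'}L^2}.
\]
Since $P_M=\widetilde P_MP_M$, H\"older's inequality gives
\begin{equation}\label{eq:duality}
\Bigl|\iint\bar wB\,dx\,dt\Bigr|\lesssim\norm{w}_Y\norm{B}_{Y'} .
\end{equation}

\begin{lemma}[Inhomogeneous estimates]\label{lem:linear}
Let $0<\gamma<\frac12$ and $a>\gamma$, and let $(i\partial_t+\Delta)w=F+B$ on $[t_0,t_1]$. For $M\geq4$,
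\begin{equation}\label{eq:lin1}
\norm{P_Mw}_S\lesssim\norm{P_Mw(t_0)}_2+\norm{P_MF}_{S'}+M^{-\gamma}\norm{\jb{x}^aP_MB}_{L^{q'}L^2}.
\end{equation}
If $a>2\gamma$, then also
\begin{equation}\label{eq:lin2}
\norm{w}_S+\norm{w}_Y\lesssim\norm{w(t_0)}_2+\norm{F}_{S'}+\norm{B}_{Y'} .
\end{equation}
\end{lemma}

\begin{proof}
The maps
\[
h\mapsto e^{it\Delta}h\in L^{8/3}L^4,\qquad h\mapsto L^\gamma\jb{x}^{-a}P_Le^{it\Delta}h\in L^qL^2
\]
are bounded on $L^2$, uniformly in $L\geq2$, and also for $L=1$ if $a>2\gamma$. Their adjoints give the $L^\infty L^2$ bounds on the Duhamel integrals of $F$ and of $P_MB=\widetilde P_MP_MB$. For the other norms, compose one of these maps with the adjoint of another. The input time exponent is $8/5$ or $q'$, hence less than $2$, and the output exponent is $8/3$ or $q$, hence greater than $2$. The Christ--Kiselev lemma then gives the retarded estimates involving a weight, and the remaining one is a Strichartz estimate. For $M\geq4$ only $L\geq2$ occurs, which proves~\eqref{eq:lin1}. Summing over $M\geq1$ the contributions of $P_MB$ gives~\eqref{eq:lin2}.
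\end{proof}

\subsection{The free evolution of randomized radial data}

The next lemma is a weighted form of the radial square function estimate of~\cite{DLM20,DLM19,Camps}, with no loss of derivatives. We derive it from the classical pointwise bound~\eqref{eq:cordoba} for equally spaced frequency projections, see~\cite{RdF}.

\begin{lemma}\label{lem:radial}
If $h\in L^2(\R^3)$ is radial and $0\leq b\leq1$, then for all $x\in\R^3$,
\[
\jb{x}^b\Bigl(\sum_k|Q_kh(x)|^2\Bigr)^{1/2}\lesssim\norm{\jb{y}^{b-1}h}_2 .
\]
\end{lemma}

\begin{proof}
The numbers $Q_kh(x)=\int e^{ik\cdot y}\check\psi(y)h(x-y)\,dy$ are, up to normalization, the Fourier coefficients of the $2\pi\Z^3$-periodization of $y\mapsto\check\psi(y)h(x-y)$. The periodization of $|\check\psi|$ is bounded. Hence Parseval's identity and Cauchy--Schwarz give
\begin{equation}\label{eq:cordoba}
\sum_k|Q_kh(x)|^2\lesssim\int|\check\psi(x-y)|\,|h(y)|^2\,dy .
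\end{equation}
Now $\jb{x}^{2b}|\check\psi(x-y)|\lesssim\jb{y}^{2b}\jb{x-y}^{-3}$. Since $h$ is radial, we may replace $\jb{x-y}^{-3}$ in the integral by its average over the sphere of radius $|y|$ centered at the origin. A sphere meets a ball of radius $R$ in a set of area $O(R^2)$, so this average is $O(\jb{y}^{-2})$, uniformly in $x$.
\end{proof}

\begin{proposition}\label{prop:random}
Let $s>0$ and let $f_0\in H^s$ be radial. Almost surely, $\phi=f_0^\omega$ belongs to $H^s\cap L^4$, and $f_K:=e^{it\Delta}P_K\phi$ satisfies
\begin{equation}\label{eq:H}\tag{H}
\sum_{K\geq2}K^\theta\norm{\jb{x}^af_K}_{L^p(\R;L^\infty)}<\infty
\quad\text{for all}\quad 0\leq a<\tfrac12,\quad 2\leq p<\infty,\quad \theta<s+\tfrac1p .
\end{equation}
\end{proposition}

\begin{proof}
We use Khinchin's inequality $\norm{\sum c_kg_k}_{L^r_\omega}\lesssim_r\norm{c}_{\ell^2}$, valid for $2\leq r<\infty$. It gives $\E\norm{\phi}_{H^s}^2\lesssim\norm{f_0}_{H^s}^2$. Together with Lemma~\ref{lem:radial} for $b=1$, it also gives $\E\norm{\phi}_4^4\lesssim\norm{\jb{x}^{-1}}_4^4\norm{f_0}_2^4<\infty$.

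Fix $a,p,\theta$. Choose $b\in(a,\frac12)$, and then $r\geq p$ so large that $(b-a)r>3$ and $\theta+\frac3r<s+\frac1p$. The function $h=e^{it\Delta}P_Kf_0$ is radial in $x$, and $f_K=\sum g_kQ_kh$. We apply~\eqref{eq:bernstein}, the inequalities of Minkowski and Khinchin, Lemma~\ref{lem:radial}, and~\eqref{eq:ls} with the weight exponent $1-b>\frac12$:
\begin{align*}
\E\norm{\jb{x}^af_K}_{L^pL^\infty}
&\lesssim K^{3/r}\norm{\jb{x}^af_K}_{L^r_\omega L^p_tL^r_x}
\lesssim K^{3/r}\Bigl\|\jb{x}^a\Bigl(\sum_k|Q_kh|^2\Bigr)^{1/2}\Bigr\|_{L^pL^r}\\
&\lesssim K^{3/r}\norm{\jb{x}^{a-b}}_r\norm{\jb{y}^{b-1}h}_{L^pL^2}
\lesssim K^{3/r-1/p-s}\norm{f_0}_{H^s}.
\end{align*}
So the sum in~\eqref{eq:H} has finite expectation. Almost surely it is finite for all rational $a,p,\theta$ in the stated range. The other values follow by monotonicity in $a$ and $\theta$, and by H\"older's inequality in time.
\end{proof}

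The rest of the paper is deterministic. We fix $5/12<s\leq1$ and a function $\phi\in H^s\cap L^4$ satisfying~\eqref{eq:H}.

\section{A priori estimates for the forced NLS equation}\label{sec:apriori}

\subsection{Setting}\label{sec:setting}
Let $n>N\geq1$ be dyadic, and let $u$ be the solution of~\eqref{eq:nls} with data $P_{\leq n}\phi$. By the conservation laws and persistence of regularity, $u$ is global and belongs to $C^1(\R;H^k)$ for all $k$, see~\cite{Cazenave}. In particular, the norms that we absorb below are finite on compact intervals. Set
\[
f=\sum_{N<K\leq n}f_K,\qquad v=u-f,\qquad A=N^{7/12},
\]
so that $v(0)=P_{\leq N}\phi$. In this section, implicit constants may depend on $\phi$ and on the exponents, but not on $N$, $n$ or the time interval.

Conservation of mass and~\eqref{eq:H}, with $\frac{11}{12}<s+\frac12$, give
\begin{equation}\label{eq:f1}
\norm{v}_{L^\infty L^2}+\norm{f}_{L^\infty H^s}+\norm{f}_{L^4L^\infty}\lesssim1,\qquad
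\norm{f}_{L^2L^\infty}\lesssim N^{-11/12}=A^{-11/7}.
\end{equation}
Since $\norm{f}_4^2\leq\norm{f}_2\norm{f}_\infty$, it follows that
\begin{equation}\label{eq:f2}
\norm{f}_{L^4L^4}+\norm{f}_{L^8L^4}\lesssim1 .
\end{equation}
The function $v$ solves the forced equation
\begin{equation}\label{eq:v}
(i\partial_t+\Delta)v=\cN(v)+G,\qquad G=\cN(u)-\cN(v),\qquad |G|\lesssim|f|(|f|^2+|v|^2).
\end{equation}
Its gradient solves
\begin{equation}\label{eq:gradv}
(i\partial_t+\Delta)\nabla v=F+B,\qquad F=2|u|^2\nabla v+u^2\nabla\bar v,\qquad B=2|u|^2\nabla f+u^2\nabla\bar f .
\end{equation}
In Lemmas~\ref{lem:morawetz} and~\ref{lem:key} we work on an interval $J=[0,T]$ on which
\begin{equation}\label{eq:boot}
\sup_{t\in J}E(v(t))\leq A^2 .
\end{equation}

\subsection{Perturbed interaction Morawetz estimate}

\begin{lemma}\label{lem:morawetz}
Under~\eqref{eq:boot},
\[
\norm{v}_{L^4L^4}^4\lesssim A,\qquad \norm{u}_{L^8L^4}^8+\norm{v}_{L^8L^4}^8\lesssim A^3,\qquad \norm{G}_{L^1L^2}\lesssim A^{1/2-11/7}.
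\]
\end{lemma}

\begin{proof}
We repeat the computation of~\cite{CKSTT} with the error term $G$. Let $m=|v|^2$ and $j=\im(\bar v\nabla v)$. By~\eqref{eq:v}, with summation over repeated indices,
\begin{align*}
\partial_tm&=-2\partial_lj_l+2\im(\bar vG),\\
\partial_tj_k&=-2\partial_l\re(\partial_k\bar v\,\partial_lv)+\tfrac12\partial_k(\Delta m-m^2)+2\re(\bar G\partial_kv)-\partial_k\re(\bar vG).
\end{align*}
Let $\nu=(x-y)/|x-y|$, and let $\Pi$ be the orthogonal projection onto $\nu^\perp$. The quantity
\[
\mathcal M(t)=\iint m(y)\,\nu\cdot j(x)\,dx\,dy
\]
satisfies $|\mathcal M|\leq\norm{v}_2^3\norm{\nabla v}_2\lesssim A$. Using $\nabla_x\nu=\Pi/|x-y|$ and $-\Delta|x|^{-1}=4\pi\delta_0$, we integrate by parts to get
\[
\mathcal M'=4\pi\int m^2+\iint\frac{m(y)m(x)^2}{|x-y|}
+2\iint\frac{m(y)|\Pi\nabla v(x)|^2-\Pi j(x)\cdot\Pi j(y)}{|x-y|}+\mathcal R,
\]
where
\[
\mathcal R=2\iint\im(\bar vG)(y)\,\nu\cdot j(x)+2\iint m(y)\Bigl(\nu\cdot\re(\bar G\nabla v)(x)+\frac{\re(\bar vG)(x)}{|x-y|}\Bigr).
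\]
The third term of $\mathcal M'$ is nonnegative, by symmetry in $(x,y)$ and because
\[
2\,\Pi j(x)\cdot\Pi j(y)\leq m(y)|\Pi\nabla v(x)|^2+m(x)|\Pi\nabla v(y)|^2 .
\]
By Cauchy--Schwarz and Hardy's inequality, $|\mathcal R|\lesssim\norm{v}_2^2\norm{\nabla v}_2\norm{G}_2\lesssim A\norm{G}_2$.

Set $Z=\norm{v}_{L^4L^4}^2$. Integrating in time, and using~\eqref{eq:f1}--\eqref{eq:v}, we obtain
\[
Z^2\lesssim A\bigl(1+\norm{G}_{L^1L^2}\bigr),\qquad \norm{G}_{L^1L^2}\lesssim A^{-11/7}(1+Z).
\]
Thus $Z^2\lesssim A+Z$, which proves the first and third bounds. The second follows from $\norm{v}_{L^8L^4}^8\leq\norm{v}_{L^4L^4}^4\norm{v}_{L^\infty L^4}^4$, from~\eqref{eq:boot} and from~\eqref{eq:f2}.
\end{proof}

\subsection{The nonlinear estimate}

\begin{lemma}\label{lem:key}
Let $0<\gamma<\frac12$, $q=1/\gamma$ and $0\leq a<\frac12$. Let $\beta$ satisfy
\[
\beta<s-\tfrac12,\qquad |\beta|\leq\gamma,\qquad |\beta|<s .
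\]
Under~\eqref{eq:boot}, for all $M\geq1$,
\[
\norm{\jb{x}^aP_MB}_{L^{q'}L^2}\lesssim M^{-\beta}A^{1/2+3\gamma}.
\]
\end{lemma}

\begin{proof}
Define $p$ by $\frac1p=\frac12-\gamma$, so that $\frac1{q'}=\frac12+\frac1p$. Let $V$ denote $u^2$ or $|u|^2$. We first claim that
\begin{equation}\label{eq:V}
\norm{P_{>L}V}_{L^pL^2}\lesssim L^{-|\beta|}A^{1/2+3\gamma}\qquad\text{for all }L\in2^\Z .
\end{equation}
Taking $L=\frac12$, this includes a bound on $V$ itself.

Expand $u=v+f$. The term $V_0=v^2$ or $|v|^2$ satisfies
\[
\norm{V_0}_{H^{1/2}}\lesssim\norm{V_0}_{W^{1,3/2}}\lesssim\norm{v}_6\norm{v}_{H^1}\lesssim A^2,
\]
and $\norm{V_0}_{L^2L^2}\lesssim A^{1/2}$ by Lemma~\ref{lem:morawetz}. By interpolation,
\[
\norm{V_0}_{L^pH^\gamma}\leq\norm{V_0}_{L^2L^2}^{1-2\gamma}\norm{V_0}_{L^\infty H^{1/2}}^{2\gamma}\lesssim A^{1/2+3\gamma},
\]
which suffices because $|\beta|\leq\gamma$. Up to conjugation of the factors, the other terms are of the form $fh$ with $h\in\{f,v\}$. Here $\norm{h}_{L^\infty H^{|\beta|}}\lesssim A^{1/2}$, because $|\beta|<\min(s,\frac12)$. By~\eqref{eq:product} and~\eqref{eq:H} with $\theta=|\beta|$,
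\[
\norm{P_{>L}(fh)}_{L^pL^2}\lesssim\norm{P_{>L/4}f}_{L^pL^\infty}\norm{h}_{L^\infty L^2}+\norm{f}_{L^pL^\infty}\norm{P_{>L/4}h}_{L^\infty L^2}\lesssim L^{-|\beta|}A^{1/2}.
\]
This proves~\eqref{eq:V}.

Next, $B$ is a sum over $K$ of terms $V\nabla f_K$ and $V\nabla\bar f_K$, which are treated alike. We show that
\begin{equation}\label{eq:block}
\norm{\jb{x}^aP_M(V\nabla f_K)}_{L^{q'}L^2}\lesssim K\norm{\jb{x}^af_K}_{L^2L^\infty}\,(K/M)^{\beta}A^{1/2+3\gamma}.
\end{equation}
If $\frac14\leq K/M\leq4$, this follows from~\eqref{eq:bernstein}, H\"older's inequality and the bound on $V$. Otherwise, let $L=\max(K,M)$. By the Fourier supports, $V$ can be replaced by $P_{>L/16}V$ on the left. The same argument and~\eqref{eq:V} then give~\eqref{eq:block}, since $L^{-|\beta|}\leq(K/M)^\beta$ for either sign of $\beta$.

Finally, we sum~\eqref{eq:block} over $K$ by~\eqref{eq:H}, as $1+\beta<s+\frac12$.
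\end{proof}

\subsection{Energy increment and bootstrap}

\begin{proposition}\label{prop:energy}
There is $N=N(\phi)$ such that, for all $n>N$,
\[
\sup_{t\geq0}E(v(t))\leq A^2,\qquad \norm{u}_{L^8(\R_+;L^4)}^8\lesssim A^3,\qquad \norm{\nabla v}_{S(\R_+)}\lesssim A^{17/8}.
\]
\end{proposition}

\begin{proof}
Since $s>\frac5{12}$, we can choose
\[
\max(0,\tfrac12-s)<\gamma<\tfrac1{12},\qquad -\gamma<\beta<\min(0,s-\tfrac12),\qquad a=\tfrac14>2\gamma .
\]
Assume~\eqref{eq:boot} on $J=[0,T]$. As $\beta+\gamma>0$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:B}
\norm{B}_{Y'}\lesssim A^{1/2+3\gamma}\leq A .
\end{equation}

Let $\eta>0$ be a small constant. By Lemma~\ref{lem:morawetz}, $J$ splits into $O(A^3)$ intervals on which $\norm{u}_{L^8L^4}\leq\eta$. On each of them, \eqref{eq:gradv}, \eqref{eq:lin2}, \eqref{eq:holder} and~\eqref{eq:B} give
\[
\norm{\nabla v}_S+\norm{\nabla v}_Y\lesssim A+\eta^2\norm{\nabla v}_S ,
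\]
and the last term is absorbed. Summing the powers $8/3$ and $1/\gamma$ over the intervals, we obtain on $J$
\begin{equation}\label{eq:global}
\norm{\nabla v}_{L^{8/3}L^4}\lesssim A^{1+9/8},\qquad \norm{\nabla v}_Y\lesssim A^{1+3\gamma}.
\end{equation}

By~\eqref{eq:v},
\[
\frac{d}{dt}E(v)=\im\int\bigl(\nabla\bar v\cdot\nabla G+|v|^2\bar vG\bigr)\,dx .
\]
Moreover $\nabla G-B=F-\nabla\cN(v)$, which is bounded pointwise by $C|f|(|f|+|v|)|\nabla v|$. Hence, by~\eqref{eq:duality} and H\"older's inequality, for $t\in J$,
\begin{align*}
|E(v(t))-E(v(0))|\lesssim{}&\norm{\nabla v}_Y\norm{B}_{Y'}+\norm{v}_{L^\infty L^6}^3\norm{G}_{L^1L^2}\\
&+\norm{f}_{L^2L^\infty}\bigl\||f|+|v|\bigr\|_{L^8L^4}\norm{\nabla v}_{L^{8/3}L^4}\norm{\nabla v}_{L^\infty L^2}.
\end{align*}
By~\eqref{eq:f1}, \eqref{eq:f2}, Lemma~\ref{lem:morawetz}, \eqref{eq:B} and~\eqref{eq:global}, the right-hand side is at most a constant times
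\[
A^{\frac32+6\gamma}+A^{3+\frac12-\frac{11}7}+A^{-\frac{11}7+\frac38+\frac{17}8+1}=A^{\frac32+6\gamma}+2A^{\frac{27}{14}}=o(A^2)\qquad(N\to\infty).
\]
Also $E(v(0))\lesssim N^{2(1-s)}\norm{\phi}_{H^s}^2+\norm{\phi}_4^4=o(A^2)$, because $1-s<\frac7{12}$.

Thus, for $N$ large independently of $n$ and $T$, the bound~\eqref{eq:boot} holds for small $T$, and whenever it holds it improves to $\sup_JE(v)\leq A^2/2$. By continuity it holds for all $T$. The other two bounds follow from Lemma~\ref{lem:morawetz} and~\eqref{eq:global}.
\end{proof}

\section{Almost-sure global well-posedness and scattering}\label{sec:final}

We now fix $N$ as in Proposition~\ref{prop:energy}. Constants may depend on $N$, but still not on $n$.

\subsection{Nonlinear smoothing}

\begin{proposition}\label{prop:smoothing}
For every $\sigma<s+1$, we have $\norm{v}_{L^\infty(\R_+;H^\sigma)}\lesssim_\sigma1$.
\end{proposition}

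\begin{proof}
Let $0<\varepsilon<\frac18$, and set
\[
\gamma=\tfrac12-\varepsilon,\qquad a=\tfrac12-\tfrac\varepsilon2,\qquad \beta=s-\tfrac12-\varepsilon,\qquad \rho=\beta+\gamma=s-2\varepsilon>0 .
\]
Since $\frac5{12}<s\leq1$, Lemma~\ref{lem:key} applies, and gives on $\R_+$
\begin{equation}\label{eq:Brho}
M^{-\gamma}\norm{\jb{x}^aP_MB}_{L^{q'}L^2}\lesssim M^{-\rho}.
\end{equation}
By~\eqref{eq:f1}, Proposition~\ref{prop:energy} and the Gagliardo--Nirenberg inequality $\norm{v}_\infty\lesssim\norm{v}_6^{1/3}\norm{\nabla v}_4^{2/3}$, we have $\norm{u}_{L^4L^\infty}+\norm{u}_{L^\infty H^s}\lesssim1$. Hence, by~\eqref{eq:product}, $V=u^2$ or $|u|^2$ satisfies $\norm{P_{>L}V}_{L^4L^2}\lesssim L^{-s}$.

Let $J=[t_0,t_1]\subset\R_+$ be an interval on which $\norm{u}_{L^8L^4}\leq\eta$, and set
\[
c(J)=\sup_MM^\rho\norm{P_M\nabla v}_{S(J)}<\infty .
\]
Using $P_M=P_MP_{>M/4}$ and~\eqref{eq:product} again, we get on $J$
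\begin{align*}
\norm{P_MF}_{S'}&\lesssim\sum_{V\in\{u^2,|u|^2\}}\Bigl(\norm{P_{>M/16}V}_{L^4L^2}\norm{\nabla v}_S+\norm{V}_{L^4L^2}\norm{P_{>M/16}\nabla v}_S\Bigr)\\
&\lesssim M^{-s}+\eta^2M^{-\rho}c(J).
\end{align*}
For $M\geq4$ we insert this bound and~\eqref{eq:Brho} in~\eqref{eq:lin1}. For $M\leq2$ we use $\norm{\nabla v}_S\lesssim1$. The result is
\[
c(J)\lesssim1+\sup_MM^\rho\norm{P_M\nabla v(t_0)}_2+\eta^2c(J),
\]
and the last term is absorbed for $\eta$ small.

Any interval $[0,T]$ is a union of such intervals $J$, whose number is bounded independently of $n$ and $T$. The function $v(0)=P_{\leq N}\phi$ is smooth and independent of $n$. By iteration, $\norm{P_M\nabla v(t)}_2\lesssim M^{-\rho}$ for all $M$ and all $t\geq0$. Together with the bound on the mass, this controls $v$ in $H^\sigma$ for every $\sigma<1+s-2\varepsilon$, and $\varepsilon$ is arbitrarily small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
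By Proposition~\ref{prop:random}, for almost every $\omega$ the function $\phi=f_0^\omega$ lies in $H^s\cap L^4$ and satisfies~\eqref{eq:H}. Fix such an $\omega$, and write $u_n$ for the solution with data $P_{\leq n}\phi$.

The assumptions on $\phi$ are invariant under conjugation, so the symmetry $u(t)\mapsto\bar u(-t)$ extends the previous estimates to negative times. Since $u_n-e^{it\Delta}P_{\leq n}\phi=v-e^{it\Delta}P_{\leq N}\phi$, Propositions~\ref{prop:energy} and~\ref{prop:smoothing} give, uniformly for large $n$,
\begin{equation}\label{eq:uniform}
\norm{u_n}_{L^8(\R;L^4)}+\norm{u_n-e^{it\Delta}P_{\leq n}\phi}_{L^\infty(\R;H^\sigma)}\lesssim_\sigma1\qquad\text{for all }\sigma<s+1 .
\end{equation}

\emph{Uniqueness.} Let $w_1,w_2\in C(J;L^2)$ solve the cubic equation on a compact interval $J\ni0$, with $L^8L^4$ norms at most $\Lambda$. Split $J$ into $O(1+\Lambda^8)$ intervals on which both norms are small. The Strichartz estimate and~\eqref{eq:holder} on each of them give
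\begin{equation}\label{eq:lipschitz}
\norm{w_1-w_2}_{S(J)}\leq C(\Lambda)\norm{w_1(0)-w_2(0)}_2 ,
\end{equation}
with a constant independent of $J$. This proves uniqueness.

\emph{Existence.} By~\eqref{eq:uniform} and~\eqref{eq:lipschitz}, applied to $(u_n,0)$ and to $(u_n,u_{n'})$, the sequence $(u_n)$ is bounded and Cauchy in $S(\R)$. Its limit $u$ belongs to $C(\R;L^2)$. By Fatou's lemma and~\eqref{eq:uniform}, $u\in L^8(\R;L^4)$, and $u-e^{it\Delta}\phi$ is bounded in $H^\sigma$ for every $\sigma<s+1$. By~\eqref{eq:holder}, $\cN(u_n)\to\cN(u)$ in $S'(\R)$. Hence $u$ solves~\eqref{eq:nls}.

\emph{Continuity and scattering.} Since $\cN(u)\in S'(\R)$, the dual Strichartz estimate shows that
\[
z(t):=e^{-it\Delta}u(t)-\phi=-i\int_0^te^{-it'\Delta}\cN(u(t'))\,dt'
\]
is continuous in $L^2$ and has limits $u_\pm$ in $L^2$ as $t\to\pm\infty$. Given $\sigma<s+1$, the function $z$ is also bounded in $H^{\sigma'}$ for some $\sigma'>\max(\sigma,0)$. By interpolation, it is continuous in $H^\sigma$ and converges to $u_\pm$ in $H^\sigma$. Applying the group $e^{it\Delta}$, which is unitary and strongly continuous on $H^\sigma$, completes the proof. \qed

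\end{document}
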